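# The Complexity of Equilibria in Two-Agent Network Congestion Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every network congestion game has a pure Nash equilibrium, and finding one has been known to be PLS-complete since 2004. The known reductions either use an unbounded number of agents or prescribe which arcs each agent may use. Ackermann and Skopalik left open whether the standard model remains hard for a constant number of agents. We show that it does: the problem is PLS-complete for two agents in a directed network with non-decreasing latencies. This is optimal, since a single agent only needs a shortest path. The proof sweeps over a sequence of nested edge cuts and determines how the agents cross each of them in any equilibrium.

**Keywords:** Atomic congestion games, Pure Nash equilibria, Local search, PLS-completeness, Edge cuts.

## 1 Introduction

In a network congestion game, each agent chooses a path between its two terminals. It pays a latency on every arc of the path, and this latency depends on the number of agents using the arc. Rosenthal [10] showed that these games always have pure Nash equilibria, which are the local minima of a potential function.

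The complexity of finding an equilibrium is well understood when there are many agents. Fabrikant, Papadimitriou and Talwar [7] gave a polynomial-time algorithm for agents with common terminals and proved PLS-completeness in general. Ackermann, Röglin and Vöcking [1] extended the lower bound to linear latencies and to undirected networks. Recently, Anagnostides, Panageas and Yan [3] showed that finding a mixed equilibrium is CLS-complete. In all these results, the number of agents is part of the input.

Much less is known for few agents, each of which may still have exponentially many paths. Ackermann and Skopalik [2] proved PLS-completeness for a constant number of agents in *restricted* games, where each agent is confined to its own subset of the arcs. They left the standard model open. Dumrauf and Monien [5] reduced the number of agents in restricted games to two. To our knowledge, the standard model has remained open for every constant number of agents greater than one.

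The difficulty is that arcs cannot tell agents apart. Agents interact only through shared arcs, and at each shared arc an agent can leave along the route intended for the other. A reduction must exclude all equilibria that use such shortcuts, while still letting the agents change their intended routes one at a time.

**Our Contributions.** We prove that the problem is PLS-complete for two agents in directed networks (Theorem 1). Table 1 places this result among the earlier ones.

| Agents | Arc restrictions | Complexity in directed networks |
|---|---|---|
| unbounded | no | PLS-complete [7, 1] |
| constant | yes | PLS-complete [2] |
| two | yes | PLS-complete [5] |
| **two** | **no** | **PLS-complete (Theorem 1)** |
| one | no | polynomial |

*Table 1: Finding a pure Nash equilibrium.*

Our proof has a parallel in the work of Brand, Ganian, Kalyanasundaram and Mc Inerney [4] on system optima. They summarize a routing at an edge cut by a *snapshot*, which records where named agents leave or arrive and which anonymous traffic passes through. Their algorithm propagates snapshots along nested cuts. We borrow their term for a similar invariant in our lower bound. Our network has nested cuts such that, in equilibrium, a well-formed snapshot at one cut forces a well-formed snapshot at the next. The two agents thus impose the missing arc restrictions on each other.

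We also borrow from Fortune, Hopcroft and Wyllie [8]. In their hardness proof for two disjoint paths, the paths run in opposite directions through a chain of switches and leave side passages free for checking a formula. Their switches change state only when both paths change at once. Our main new ingredient is a switch that can be operated by unilateral moves without ever opening a shortcut. Geometrically decreasing weights, which we use throughout, are standard in PLS reductions [11].

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. Paths are directed and simple.

**Formal Problem Definition.** With two agents, the latency of an arc $e$ is a pair of integers $(\ell_e(1),\ell_e(2))$ with $0\le\ell_e(1)\le\ell_e(2)$. A single number denotes a constant latency. The *price* of $e$ for an agent is $\ell_e(2)$ if the other agent uses $e$, and $\ell_e(1)$ otherwise.

> **Two-Agent Network Equilibrium (2-NE)**
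> **Input:** A digraph with latencies encoded in binary, and terminals $s_1,t_1,s_2,t_2$ with $t_k$ reachable from $s_k$.
> **Task:** Find an $s_k$–$t_k$ path for each agent $k$ that has minimum total price given the other agent's path.

Prices are non-negative. To refute an equilibrium, it therefore suffices to give one agent a cheaper *walk*.

**Local Search Complexity.** The class PLS [9] consists of the local search problems in which an initial solution, the value of a solution, and an improving neighbor (if any) can be computed in polynomial time. A PLS-reduction maps instances forward and local optima backward in polynomial time. 2-NE is in PLS, because best responses are shortest paths and improving moves decrease Rosenthal's potential. We reduce from the following problem.

> **Local Max-Cut**
> **Input:** An integer $n\ge2$ and integers $c_{uv}\ge0$ for $1\le u<v\le n$.
> **Task:** Find $\xi\in\{0,1\}^n$ such that no change of one bit decreases $\mathrm{cost}(\xi)=\sum_{u<v,\ \xi_u=\xi_v}c_{uv}$.

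**Lemma 1** (Schäffer and Yannakakis [11]). *Local Max-Cut is PLS-complete.*

A *literal* is a pair $\lambda=(i,a)\in[n]\times\{0,1\}$. It is *true* under $\xi$ if $\xi_i=a$. We write $\xi[\lambda]$ for $\xi$ with bit $i$ set to $a$.

## 3 A Network Without Stable Shortcuts

Fix an instance of Local Max-Cut. We lay out the network from left to right, with all four terminals on the left. Each agent is meant to travel right along its *line* and come back along a *return path*. The return path of agent 2 stores an assignment by opening and closing *doors*. Between its line and its return path, agent 1 walks through open doors and pays the cost of a neighboring assignment of its choice.

**The evaluator.** Create vertices $q_0,q_1$. For each literal $\lambda=(i,a)$ and each $\varphi\in\{0,1\}$, create a *branch* from a new vertex $p_{\lambda,\varphi}$ to $q_\varphi$. The branch is a series of blocks, one for each pair $u<v$.

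For each choice of values for $u$ and $v$ that agrees with $\lambda$, the block contains **two** parallel routes. Such a route starts with an arc of latency $Uc_{uv}$ if the two values are equal, and of latency $0$ otherwise. It continues with one placeholder arc, called a *door*, for each of $u,v$ other than $i$. The door is labeled by the literal chosen for that variable.

Number the doors $1,\dots,m$ so that doors of the same variable are consecutive. By symmetry, each variable has $m/n$ doors. Set
$$J=3m/n,\qquad K=7J+5,\qquad U=K+1.$$

**The lines.** We use disjoint paths called *checkpoints*, whose interiors are specified below. They are $A_d,B_d,P_d,\mathrm{Off}_d,\mathrm{On}_d,\mathrm{Bar}_d$ for each door $d$, and $W_{\lambda,\varphi}$ for each branch. We also create vertices $z_d$ and pairwise disjoint arcs $\sigma_d,\alpha_d,\beta_d,\gamma_d,\gamma_{m+d},\delta_d$ for $d\in[m]$.

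In the following lists, consecutive items are joined by an arc from the end of the first to the start of the second. These arcs have latency $0$ unless stated otherwise.

A route along the *line of agent 1* starts at $s_1$ and takes:

1. for $d=1,\dots,m$: either $A_d$ or $\sigma_d$, and then $\gamma_d$;
2. for $d=1,\dots,m$: either $\mathrm{Off}_d$ or the sequence $\mathrm{On}_d,\alpha_d$, and then $\gamma_{m+d}$;
3. one checkpoint $W_{\lambda,\varphi}$, and then the vertex $p_{\lambda,\varphi}$.

A route along the *line of agent 2* starts at $s_2$ and takes:

1. for $d=1,\dots,m$: either $B_d$ or $\sigma_d$, and then $\delta_d$;
2. for one door $d$, called the *plug*: the sequence $P_d,\beta_d,z_d$.

The $\gamma$- and $\delta$-arcs are the *necks*. An agent *owns* the necks and checkpoints on its line.

Replace each placeholder $d$ by its *lane*, which leads from the start of the placeholder through $\alpha_d,\mathrm{Bar}_d,\beta_d$ to the end of the placeholder. The last arc of each lane has latency $12$.

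Finally, add *spare arcs*. These are arcs of latency $12$ in both directions between $q_0$ and $q_1$ and between any two vertices $z_d$, together with the arcs $p_{\lambda,\varphi}q_\varphi$ of latency $U\sum c_{uv}+12n^2$.

**Signals and plans.** A return path of agent 1 will encode a signal, and a return path of agent 2 a plan. Each signal or plan has a *fee*. It also *touches* some checkpoints, by either *forbidding* or *fining* them.

A *signal* is a pair $(\pi,\varphi)$ with $\pi\in\{0,\dots,m\}$ and $\varphi\in\{0,1\}$.

- It fines $B_d$ by $(1+\varphi)H$ for every $d\ne\pi$, where $H$ is defined below. These fines are called *heavy*.
- If $\pi\ne0$, it forbids $P_d$ for every $d\neq\pi$.
- If $\pi\neq0$ and $\varphi=0$, it fines $B_\pi$ by $2$.
- Its fee is $0$ if $(\pi,\varphi)=(0,0)$, or if $\pi\ne0$ and $\varphi=1$. Otherwise its fee is $1$.

A *plan* is a triple $(\mu,j,\xi)$, where $\mu=(i,a)$ is a literal true under $\xi\in\{0,1\}^n$ and $j\in\{0,\dots,J\}$ is its *step*. Let $d_1<\dots<d_{J/3}$ be the doors of variable $i$, and write $j=3b+r$ with $r\in\{0,1,2\}$.

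A door is *open* if its label is true under $\xi$ and *closed* otherwise, except that this rule is reversed for $d_{b+1},\dots,d_{J/3}$. If $r=0$, the plan has *phase* $0$ and *admits* every plug. If $r>0$, it has phase $1$ and admits only the plug $\tau=d_{b+1}$. If $r=2$, the door $\tau$ is *ajar* instead of open or closed. Thus, as $j$ runs from $0$ to $J$, the doors change one by one from representing $\xi[(i,1-a)]$ to representing $\xi$.

- The plan forbids $\mathrm{On}_d$ for each open door $d$. It forbids $\mathrm{Off}_d$ and $\mathrm{Bar}_d$ for each closed door $d$.
- If $r=1$, it fines $A_\tau$ by $2$.
- If $r=2$, it forbids $A_\tau$. It also fines by $1$ whichever of $\mathrm{Off}_\tau,\mathrm{On}_\tau$ is forbidden at step $j+1$.
- For $\lambda\ne\mu$, it forbids $W_{\lambda,0}$ and $W_{\lambda,1}$ if $j<J$, and fines them by $K$ if $j=J$.
- It fines $W_{\mu,\varphi}$ by $4$ if $\varphi$ is not its phase.
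- Its fee is $7(J-j)$.

The intention is as follows. At a closed door, agent 1 occupies $\alpha_d$ and agent 2 occupies an arc of $\mathrm{Bar}_d$, so each keeps the other from using the lane as a shortcut. At an ajar door, agent 2 blocks the lane at $\beta_d$ instead. The arcs $\sigma_d$ and the signal force it to do so.

**Contacts and positions.** Create one *contact arc* for each signal and each checkpoint it touches. Also create one for each pair $(\mu,j)$ and each checkpoint touched by some plan $(\mu,j,\xi)$. All plans sharing a contact touch its checkpoint in the same way. A checkpoint consists of a first vertex, its contacts in any order, and a last vertex, all pairwise disjoint and joined in sequence by arcs of latency $0$.

Assign increasing *positions* $0,\dots,X$ in the following order:

1. the four terminals, all at position $0$;
2. for $d=1,\dots,m$: $A_d,\sigma_d,B_d$, and then $\gamma_d$ and $\delta_d$ at a common position;
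3. an empty position $h$;
4. $P_1,\dots,P_m$;
5. for $d=1,\dots,m$: $\mathrm{Off}_d,\mathrm{On}_d,\alpha_d,\mathrm{Bar}_d,\beta_d,\gamma_{m+d}$;
6. the checkpoints $W_{\lambda,\varphi}$;
7. the evaluator's vertices and the vertices $z_d$, all at position $X$.

Within a checkpoint, the first vertex, each contact, and the last vertex receive successive positions. The two ends of a contact, or of an arc named by a Greek letter, share its position.

**Return paths.** The return path of a signal $(\pi,\varphi)$ starts at $q_\varphi$, runs through the signal's contacts in decreasing order of position, and ends at $t_1$. A plan likewise has a return path from $z_d$ to $t_2$ for each plug $d$ that it admits. The arcs added to join these items are the *return arcs*. An arc needed by several return paths is added only once.

Every path from some $z_d$ to $t_2$ in the union of agent 2's return paths is itself a return path. Indeed, all its contacts belong to one pair $(\mu,j)$. For this pair, each variable other than that of $\mu$ has its own interval of positions. Its two values give two disjoint non-empty lists of contacts in that interval, and the values of different variables are chosen independently. This description also constructs the union in polynomial time. The return paths of different signals are internally disjoint.

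**Latencies.** The *small amounts* are the constant latencies given so far, the fees, the non-heavy fines, and a unit for each $\sigma_d$. Let $S$ be their sum, counted once for each arc that carries them. Set
$$\omega(x)=S\,(10X)^{X-x},\qquad H=5\,\omega(h+1).$$

- A contact with fine $f$ has latency $(0,f)$.
- The forbidding contacts and the arcs named by Greek letters are *hard*. A hard arc at position $x$ has latency $(0,\omega(x))$, except that $\sigma_d$ has latency $(1,\omega(x))$.
- A return arc from position $x'$ to position $x<x'$ has constant latency $\omega(x)-\omega(x')$. The fee is added to the first arc of each return path.

The network has polynomial encoding length. We will use two estimates. First, $\sum_{x>y}\omega(x)\le2\omega(y+1)$. Second, all heavy fines in the network sum to at most $2HX=\omega(h)$.

## 4 The Snapshots of an Equilibrium

Fix an arbitrary equilibrium. We split each agent's path into three parts. The *prefix* is the longest initial piece that begins some route along the agent's own line. The *suffix* is the longest final piece that ends one of its own return paths. These two parts are arc-disjoint, and the remainder is the *middle*.

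By maximality, a suffix either is a whole return path or begins with a contact that the agent reached along a checkpoint. Fix a signal $(\pi,\varphi)$ and a plan $(\mu,j,\xi)$ with return paths that extend the two suffixes.

A *defect at position $x$* is either a hard arc at position $x$ used by both agents, or a return arc that ends at position $x$ and lies in a middle. A position $y\in[X]$ is *clean* if:

- **(C1)** there is no defect to the left of $y$;
- **(C2)** neither suffix begins to the left of $y$;
- **(C3)** every neck to the left of $y$ lies in its owner's prefix.

These conditions are our form of a snapshot at the cut just left of $y$. The prefixes are the outgoing agents, the suffixes are the incoming agents, and the middles are the passing traffic. We will show that every position is clean. We say that an agent *passes* a checkpoint if it traverses all of it.

**Lemma 2.** *Let $y$ be clean and let $C$ be a checkpoint.*

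*(a) If an agent visits a vertex of $C$ that is left of $y$ and not on its suffix, then it entered $C$ at the first vertex. If $C$ has an owner, this agent is the owner.*

*(b) If $C$ lies left of $y$, every agent that visits its first vertex passes it.*

*Proof.* (a) Any other entry into $C$ uses a return arc, which here would be a defect left of $y$. If $C$ is owned by agent $k$, its first vertex is entered only from $s_k$ or from the preceding neck. The other agent cannot reach $s_k$, and by (C1) and (C3) it does not use that neck.

(b) To leave $C$ early, the agent must take a return arc directly after a contact. By (C1), this arc lies in its suffix. The suffix then begins with that contact, contradicting (C2). ∎

Our deviations mostly have the same form. Given an initial piece of a route along an agent's line and a final piece of one of its return paths, we *complete* them as follows. We extend the first to a whole route, extend the second to a whole return path, and connect the two by at most two spare arcs.

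The next lemma shows that an ajar door is guarded, however the agents behave further to the right.

**Lemma 3.** *Let $y>h$ be clean. Then agent 2 passes $B_d$ only if $d=\pi$. If, moreover, $P_1,\dots,P_m$ lie left of $y$ and a door $\tau$ is ajar, then the prefix of agent 2 contains $\beta_\tau$.*

*Proof.* Both prefixes contain their first $m$ necks. Paths are simple and these necks are not shared, so an agent can use $\sigma_d$ only in its prefix.

The plan touches at most one checkpoint $A_d$. By Lemma 2(a), every other $A_d$ has price $0$ for agent 1, whereas $\sigma_d$ has price at least $1$. Hence agent 1 uses at most one of the arcs $\sigma_d$.

We claim that no other signal would reduce the heavy fines paid by agent 1 by $H$ or more. Otherwise, let it keep its prefix up to $\gamma_m$ and complete this with the return path of that signal. Its current suffix already costs at least $\omega(0)-\omega(h+1)$ in return arcs. Apart from heavy fines, its cost therefore rises by at most $\omega(h+1)$ for return arcs, $2\omega(h+1)$ for hard arcs, and $S$ for small amounts. The sum is less than $H$, which proves the claim.

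Now suppose agent 2 passes $B_d$ for some $d\ne\pi$. If $\varphi=1$, the signal $(\pi,0)$ halves the heavy fines and saves at least $H$. So $\varphi=0$, and every checkpoint $B_{d'}$ has price at least $2$ for agent 2. It therefore passes $B_{d'}$ only if agent 1 uses $\sigma_{d'}$. Thus $B_d$ is the only such checkpoint that it passes, and the signal $(d,0)$ saves $H$. This contradiction proves the first statement.

If $\tau$ is ajar, the plan forbids $A_\tau$. By (C1), agent 1 uses $\sigma_\tau$ and agent 2 passes $B_\tau$. Hence $\pi=\tau$, and the signal forbids every $P_d$ with $d\ne\tau$. By Lemma 2(b) and (C1), agent 2 passes $P_\tau$, from which it must continue to $\beta_\tau$. ∎

We can now move the cut across the whole network.

**Lemma 4.** *Every position in $[X]$ is clean.*

*Proof.* Position $1$ is clean, since $t_k$ has no outgoing arcs and is entered only by return arcs of agent $k$. Let $y<X$ be clean. We verify the three conditions for $y+1$.

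**No suffix begins at $y$.** Suppose one does. It begins with a contact of a checkpoint $C$, and the agent came from the preceding vertex of $C$. An agent's return paths never touch its own checkpoints. By Lemma 2(a), it follows that $C=\mathrm{Bar}_d$ for some $d$, that the agent is agent 2, and that it arrived through $\alpha_d$.

Door $d$ is then closed, so the suffix contains a forbidding contact of $\mathrm{Off}_d$. By (C3) and Lemma 2(b), agent 1 either passes $\mathrm{Off}_d$, or passes $\mathrm{On}_d$ and uses $\alpha_d$. Both cases give a defect left of $y$.

**There is no defect at $y$.** Suppose there is one. Its arc has price at least $\omega(y)-\omega(y+1)>5\omega(y+1)$.

We will let an agent keep its suffix and an initial piece of its prefix, discard everything in between, including the defect, and complete the two pieces. Call such a completion *safe* if the other agent uses none of the added hard arcs at positions at most $y$. Both suffixes begin to the right of $y$, so the arcs added in a safe completion cost at most:

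- $\omega(y+1)$ for return arcs;
- $2\omega(y+1)$ for hard arcs;
- $S\le\omega(y+1)$ for small amounts;
- $\omega(y+1)$ for heavy fines.

The last bound holds for $y<h$ because all heavy fines sum to at most $\omega(h)$. Position $h$ has no defects. For $y>h$, the kept piece will contain the agent's first $m$ necks, so no heavy fines are added. A safe completion thus contradicts equilibrium, and it remains to find one.

*Case 1: the defect's arc lies in the middle of some agent.* This agent keeps its entire prefix. There are three kinds of places where the prefix can end.

- It ends at the end of the line, or directly after some $\beta_d$. Then extending it adds no hard arc.
- It ends directly after a contact. The next arc is a return arc of the other agent, hence a defect. By (C1), the contact lies to the right of $y$, and so does every added hard arc.
- It ends directly after some $\sigma_d$ or $\alpha_d$. By (C3), the next neck $e$ has position at least $y$, and only equality needs attention. The other agent could reach $e$ only through that same arc $\sigma_d$ or $\alpha_d$, or through the last vertex of the alternative checkpoint. These possibilities are excluded by (C1) and Lemma 2(a), respectively.

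In each case the completion is safe.

*Case 2: the defect's arc lies in no middle.* Then it is a shared hard arc. If it lies in both prefixes, it is some $\sigma_d$. Agent 2 cuts its prefix at the preceding neck, or at its source, and takes $B_d$ instead. This is safe because $B_d$ lies to the right of $y$.

Otherwise the arc is a forbidding contact of a checkpoint $C$. It lies in the prefix of the owner of $C$ and in the suffix of the other agent. The owner cuts its prefix at the preceding neck, or at its source, and chooses the following alternative:

- $\sigma_d$ instead of $A_d$;
- $\mathrm{On}_d$ instead of $\mathrm{Off}_d$, or conversely;
- $P_\pi$ instead of $P_d$;
- $W_{\mu,0}$ instead of a forbidden $W$-checkpoint.

In the first case, the alternative lies to the right of $y$. In the others, it is a checkpoint that is not forbidden, so by Lemma 2(a) the other agent uses none of its hard arcs left of $y$. Position $y$ itself belongs to $C$, and all hard arcs after the alternative lie to the right of $C$. The completion is again safe.

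**A neck at $y$ lies in its owner's prefix.** By (C3), the owner's prefix reaches the choice that precedes the neck. If the owner chooses $A_d$, $B_d$ or $\mathrm{Off}_d$, the claim follows from Lemma 2(b).

If it chooses $\sigma_d$, the other agent avoids $\sigma_d$ and so reaches its own neck at position $y$. There is no defect at $y$, so the owner must continue from $\sigma_d$ to its own neck.

Finally, suppose agent 1 passes $\mathrm{On}_d$, uses $\alpha_d$, and then leaves its line. It passes $\mathrm{Bar}_d$ and uses $\beta_d$. By (C1), neither $\mathrm{On}_d$ nor $\mathrm{Bar}_d$ is forbidden, so $d$ is ajar. By Lemma 3, agent 2 also uses $\beta_d$. This is a defect left of $y$, a contradiction. ∎

In particular, the equilibrium has no defects, and both suffixes are whole return paths. It remains to describe the middles.

**Lemma 5.** *Agent 2 follows its line to some $z_d$ and continues directly with the return path of its plan. Agent 1 follows its line to some $p_{\lambda,\varphi}$, reaches $q_\varphi$ by the spare arc or through that branch, and continues directly with the return path of its signal $(\pi,\varphi)$. It uses only lanes of open doors other than the plug. No hard arc is shared, and no heavy fine is paid.*

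*Proof.* The last sentence follows from Lemmas 3 and 4.

By Lemma 2(b), the prefix of agent 2 contains some $\beta_d$. If its middle is non-empty, it starts with the last arc of a lane or with a spare arc, and so costs at least $12$. Agent 2 can instead go to $z_d$ and take a return path from there:

- If its plan has phase $0$, it keeps the plan.
- If a door is ajar, that door is $d$ by Lemma 3, and it again keeps the plan.
- Otherwise, it decreases the step by one. The new plan admits $d$ and forbids the same checkpoints. Fees and fines rise by at most $7+4$.

Each case is an improvement, so the middle of agent 2 is empty.

The prefix of agent 1 reaches the start of a branch. On entering a lane $d$, it cannot turn to $\gamma_{m+d}$, which it has already used. It passes $\mathrm{Bar}_d$ by Lemma 2(b). It cannot turn to $z_d$, since leaving the $z$-vertices would create a defect. So it follows the entire lane and stays in its branch. Its prefix must have avoided $\alpha_d$ by passing $\mathrm{Off}_d$, so $d$ is not closed. It uses $\beta_d$, so $d$ is not the plug and hence is not ajar.

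Finally, agent 1 does not use a spare arc between $q_0$ and $q_1$. Omitting that arc and changing the second component of its signal would save $12$ and add at most $3$ in fees and fines. ∎

## 5 The Hardness of Two-Agent Congestion Games

Lemma 5 leaves a much simpler game. Consider paths of the form it describes, with no shared hard arc and no heavy fine. Up to the constant $\omega(0)-\omega(X)$, each agent pays its own fee and a unit for each $\sigma_d$ that it uses. Both agents pay every fine that one of them imposes on a checkpoint passed by the other. Agent 1 also pays for crossing the evaluator. All deviations in this section are again of this form.

**Theorem 1.** *2-NE is PLS-complete.*

*Proof.* Membership was noted in Section 2. For hardness, take an equilibrium of the network from Section 3. Let agent 1 choose the branch $(\lambda,\varphi)$ and the signal $(\pi,\varphi)$, and let the plan of agent 2 be $(\mu,j,\xi)$. The plan can be read off the path of agent 2. We show that $\xi$ solves Local Max-Cut, which suffices by Lemma 1.

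Consider a literal $\lambda'$, and suppose that $\lambda'=\mu$ or $j=J$. A door in a branch of $\lambda'$ is then open exactly when its label is true under $\xi$. In each block, the routes with all doors open are the two that agree with $\xi[\lambda']$, and the plug obstructs at most one of them. Every route through the branch has $(n-1)^2$ doors. Hence the cheapest crossing of either branch of $\lambda'$ through open, unplugged doors costs
$$U\cdot\mathrm{cost}(\xi[\lambda'])+12(n-1)^2. \tag{1}$$
The spare arc costs more than this.

**The literals agree: $\lambda=\mu$.** Otherwise $j=J$, because $W_{\lambda,\varphi}$ is not forbidden, and agent 2 pays the fine $K$. Let it keep its plug and switch to the plan $(\lambda,J,\xi)$ if $\lambda$ is true under $\xi$, and to $(\lambda,0,\xi[\lambda])$ otherwise. No door changes its state. Agent 2 saves $K$ and pays at most $7J+4<K$, a contradiction.

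It follows that agent 1 uses no lane of the variable of $\mu$.

**The phase of the plan is $\varphi$.** Otherwise, let agent 1 switch to the other branch of $\lambda$, keeping $\pi$. By (1), the evaluator costs it no more than before. It saves the fine $4$, and pays at most $1$ more in fees and $2$ more at $B_\pi$. This is a contradiction.

**The phase is $0$.** Suppose it is $1$. The plug is then $\tau$, so $\pi\in\{0,\tau\}$. If $\pi=0$, the signal $(\tau,1)$ would save the fee. Hence $\pi=\tau$, and $B_\tau$ is not fined. Agent 2 therefore passes $B_\tau$ rather than paying for $\sigma_\tau$. In turn, agent 1 uses $\sigma_\tau$, because $A_\tau$ is forbidden or fined by $2$.

If $j\equiv1\pmod 3$, agent 2 can advance to step $j+1$. The only newly forbidden checkpoint is $A_\tau$, which agent 1 avoids. Agent 2 saves $7$ and pays at most $1$.

If $j\equiv2\pmod3$, both $\mathrm{Off}_\tau$ and $\mathrm{On}_\tau$ are available to agent 1, and it passes the one that is not fined. It does not use lane $\tau$. It therefore passes no checkpoint forbidden at step $j+1$. By advancing, agent 2 saves $7$ and pays at most $4$. Both cases contradict equilibrium.

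**The step is $J$.** In phase $0$ the plan touches no $A_d$, so agent 1 uses no $\sigma_d$. Since $\varphi=0$, every $B_d$ is fined by at least $2$, so agent 2 uses every $\sigma_d$. It follows that $\pi=0$, as otherwise the signal $(0,0)$ would save the fee. In particular, no $P_d$ is forbidden.

If $j<J$, agent 2 can advance to step $j+1$ and move its plug to the door $\tau$ of that step. This door belongs to the variable of $\mu$, so agent 1 does not use $\beta_\tau$. Agent 2 saves $7$ and pays at most $2+4$, a contradiction.

**The assignment is locally optimal.** We now have $j=J$ and $\xi[\lambda]=\xi$. For any literal $\lambda'$, agent 1 can switch to the branch $(\lambda',\varphi)$, keep its signal, and pay an additional fine of at most $K$. By (1) and the equilibrium condition,
$$U\cdot\mathrm{cost}(\xi)\le U\cdot\mathrm{cost}(\xi[\lambda'])+K.$$
Costs are integers and $U>K$, so $\mathrm{cost}(\xi)\le\mathrm{cost}(\xi[\lambda'])$ for every literal $\lambda'$. ∎

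Adding agents on isolated arcs gives PLS-completeness for every fixed number of agents greater than one.

## 6 Concluding Remarks

Theorem 1 determines the complexity of finding a pure equilibrium in directed network congestion games for every fixed number of agents. It also complements the algorithm of Brand et al. [4]. Applied to Rosenthal's potential, that algorithm finds equilibria for few agents on networks of bounded slim treecut width. Our result shows that the restriction on the network cannot simply be dropped, unless every problem in PLS is solvable in polynomial time.

The construction relies on arc directions, and on arcs that are free for one agent but expensive for two. It therefore does not settle the problem for a constant number of agents in undirected networks or with linear latencies. Both cases are natural targets for future work.
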